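# The last individuals to be informed in Aldous' gossip process

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Aldous' gossip process, information spreads on a torus of side $N$ between nearest neighbors and, at rate $\lambda$, by calls to uniformly chosen sites. For a continuum simplification with $\lambda=N^{-\alpha}$, Chatterjee and Durrett found the informed fraction up to an additive error $o(1)$ and the cover time up to a factor $1+o(1)$. We treat both this simplification and the original lattice model, in every dimension $d\ge2$ and for all rates with $\lambda N^{d+1}\to\infty$. We approximate the uninformed fraction with *relative* error $o(1)$, and prove that the time from half coverage to full coverage has Gumbel fluctuations. On the lattice, its order of magnitude has a transition at $\lambda\asymp(\log N)^{-d}$. For $\lambda=N^{-\alpha}$ with $0<\alpha<d+1$, we compute the centering and find exactly how long the relative approximation remains valid.

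## 1. Introduction

The following model is due to Aldous (2010), who took $d=2$. Individuals occupy the sites of $\mathbb T=(\mathbb Z\bmod N)^d$, $d\ge2$, and one uniformly chosen site is informed at time 0. An informed site tells each neighbor at rate $1/2d$. At rate $\lambda=\lambda_N$ it also *calls* a uniformly chosen site. (Aldous excludes calls to neighbors. For bounded $\lambda$ this is a negligible change of the time scale.) Let $\rho_t$ be the fraction informed at time $t$, and put

$$\tau_N=\inf\{t:\rho_t\ge1/2\},\qquad T_N=\inf\{t:\text{all of }\mathbb T\text{ is informed}\}.$$

Let $B(u)$ be the set informed by time $u$ on $\mathbb Z^d$, starting from the origin, when there are no calls. By the shape theorem [Cox and Durrett (1981)], $B(u)/u$ approaches a symmetric convex body $K$. In the *balloon process* the torus is $(\mathbb R\bmod N)^d$ and $B(u)=uK$, where $K$ may be any symmetric convex body. We write $|\cdot|$ for the cardinality or volume of a set.

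Chatterjee and Durrett (2011) introduced the balloon process, with $K$ a disk of area $1/2$ and $\lambda=N^{-\alpha}$, $\alpha<3$. Their Theorem 3 says that $\rho_t$ stays within $o(1)$ of a randomly shifted deterministic curve. Their Theorem 4 says that $T_N\sim(2-2\alpha/3)N^{\alpha/3}\log N$, and its proof bounds $T_N-\tau_N$ by $O(N^{\alpha/3}\sqrt{\log N})$. Barbour and Reinert (2013) extended the theory to manifolds. They bounded the additive error, identified the curve as a Laplace transform, and studied the time to complete coverage. Barbour and Röllin (2018) proved a central limit theorem for the informed fraction. All three papers assume deterministic local growth. We know of no earlier limit law for the fluctuations of $T_N$ in either model.

Define the growth rate $r$, and the effective size $\Lambda$ of the torus, by

$$\lambda\int_0^\infty e^{-ru}E|B(u)|\,du=1,\qquad \Lambda=N^d\lambda/r,\qquad L=\log\Lambda .$$

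**Throughout, $N\to\infty$ and $\lambda N^{d+1}\to\infty$**, so that $\Lambda\to\infty$. If $\lambda N^{d+1}$ stays bounded, only a tight number of calls is made before the torus is covered. Put

$$r_0=(d!\,\lambda|K|)^{1/(d+1)},\qquad w=((d+1)!\,L)^{1/(d+1)},\qquad k_N=w^d/d!,\qquad \theta_N=r_0k_N,$$

$$(b_N^0,\kappa_N)=\begin{cases}\bigl((d+1)L/\theta_N,\ \theta_N\bigr),&\theta_N\le1,\\[3pt] \bigl(L(1+d\,\theta_N^{-(d+1)/d})/(1+\lambda),\ 1+\lambda\bigr),&\theta_N>1.\end{cases}\tag{1.1}$$

For the balloon process $r=r_0$, and we always use the first line of (1.1).

If overlaps are ignored, the calls form a branching process. Let $W$ be its normalized limit, with mean one (Lemma 2.2). Put $H(t)=1-E\exp(-We^t)$ and $t_H=H^{-1}(1/2)$. For the balloon process these depend only on $d$, and we denote them by $M$, $h$ and $t_h$. Then

$$1-h(t)=\exp\Bigl(-\int_{-\infty}^t\frac{(t-s)^d}{d!}h(s)\,ds\Bigr).\tag{1.2}$$

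When $d=2$, the curve of Chatterjee and Durrett is $h(t-\log3)$.

**Theorem 1.** *In both models, for every $\gamma\in(0,1)$,*

$$\sup_{t\le(1-\gamma)b_N^0}\Bigl|\frac{1-\rho_{\tau_N+t}}{1-H(t_H+rt)}-1\Bigr|\to0\quad\text{in probability.}$$

The next theorem is our main result. A standard Gumbel variable has distribution function $\exp(-e^{-\xi})$.

**Theorem 2.** *In both models there are constants $b_N\sim b_N^0$ such that*

$$\kappa_N(T_N-\tau_N-b_N)$$

*converges in law to a standard Gumbel variable. It is asymptotically independent of $r\tau_N-L$, which is tight.*

To explain (1.1), consider a site that is still uninformed long after $\tau_N$. Its edges may all stay silent for a time $s$, which has probability $e^{-s}$. In addition, a space–time cone of height $u$ may receive no call, which has probability about $\exp(-\lambda|K|u^{d+1}/(d+1))$. When $\theta_N\le1$, the largest attainable $s+u$ has $s=0$. When $\theta_N>1$, silent edges take part. For $d=2$ the change occurs at $\lambda\sim1/(36|K|\log^2N)$.

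For small rates everything can be expressed through $h$ and $K$. Let $\Pi K$ be the projection body, whose support function is $z\mapsto\frac12\int_{\partial K}|\mathbf n\cdot z|$, where $\mathbf n$ is the outer normal. Define $c_K$, $t_N$ and $\psi$ by

$$c_K=\frac{d!\,|\Pi K|}{(2d)^d|K|^{d-1}},\qquad c_K\Lambda k_N^d\,(1-h(t_N))=1,\qquad \psi(t)=\tau_N+\frac{t-t_h}{r_0}.$$

**Theorem 3.** *Consider the balloon process, or the lattice model with $\lambda L^p\to0$ for every $p$.*

(a) $T_N=\psi(t_N+G_N/k_N)$, *where $G_N$ converges in law to a standard Gumbel variable.*

(b) $r_0\psi(0)-L\Rightarrow\log((d+1)/M)$, *asymptotically independently of $G_N$.*

(c) *For a real sequence $\xi_N$, the convergence in probability*

$$\sup_{t\le t_N-\xi_N/k_N}\Bigl|\frac{1-\rho_{\psi(t)}}{1-h(t)}-1\Bigr|\to0$$

*holds if and only if $\xi_N\to\infty$.*

In the plane $\Pi K$ is a rotated copy of $2K$, so $c_K=1/2$. The unknown limit shape then enters only through its area.

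**Corollary 1.** *Let $d=2$ and $\lambda=N^{-\alpha}$ with $0<\alpha<3$. Let $a_1,a_2,a_3$ be the first three cumulants of the distribution function $h$. In both models,*

$$\frac{(2|K|)^{1/3}}{N^{\alpha/3}}(T_N-\tau_N)=w+a_1-t_h-\frac{a_2}{w}+\frac{8\log w-6\log2+a_3/3+2G_N}{w^2},$$

*where $w^3=(12-4\alpha)\log N-2\log(2|K|)+o(1)$ and $G_N$ converges in law to a standard Gumbel variable.*

When $\theta_N\to\infty$, the proof shows that one may define $b_N$ by $N^d(1-H(t_H+rb_N))=1$. Between that range and the range of Theorem 3, $b_N$ is a quantile, and we evaluate it only to first order.

Gumbel laws for coverage by Poisson grains go back to Hall (1985) and Janson (1986). For Johnson–Mehl growth they were obtained by Chiu (1995) and Penrose and Higgs (2024), and Janson (1999) treated flooding of the complete graph. Our computation of $c_K$ uses Hall's description of holes as Poisson polytopes and the clumping idea of Aldous (1989). The role of the edges at an endpoint in upper large deviations of passage times was established by Nakajima (2019) and Cosco and Nakajima (2021).

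Two further ingredients are needed here. One is a coupling that removes the feedback between the informed set and the calls, with an error far below the Gumbel scale. The other is a time-shift argument that yields the Gumbel law without sharp knowledge of the fluctuations of $B(u)$.

Section 2 treats the branching process, and Section 3 constructs the coupling. Theorems 1, 2 and 3 are proved in Sections 4, 5 and 6.

## 2. Properties of the local growth and the branching process

Positive constants $c,C$ do not depend on $N$, and "whp" means with probability tending to one. Let $\mu$ be the norm with unit ball $K$. On the lattice, give the edges independent exponential weights of mean $2d$, and let $D$ be the first passage metric.

For the balloon process $D(x,z)=\mu(z-x)$, and statements about weights can be skipped. Dilating space and time by a common factor preserves $\Lambda$ and our assertions about this process. So for the balloon process we assume $\lambda\le1/\Lambda$.

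We use three facts about $\mathbb Z^d$. Counting paths gives

$$P(\text{some self-avoiding $j$-step path from $0$ has weight}\le u)\le(eu/j)^j.\tag{2.1}$$

A set of $j$ sites has at least $2d\,j^{1-1/d}$ boundary edges. Hence

$$\text{a ball grown from a finite set, when it has $j$ sites, adds one at rate at least } j^{1-1/d}.\tag{2.2}$$

Kesten (1993) proved that $P(|D(0,z)-ED(0,z)|\ge y|z|^{1/2})\le Ce^{-cy}$ for $y\le c|z|$. Alexander (1997) proved that $0\le ED(0,z)-\mu(z)\le C|z|^{1/2}\log|z|$ for $|z|\ge2$. Using a single fixed path when $|z|\le\sqrt a$, we obtain

$$P(|D(0,z)-\mu(z)|>a^{2/3})\le C\exp(-ca^{1/6})\qquad(|z|\le a).\tag{2.3}$$

Put $\ell=\max(1,1/r)$, and let $m$ be $\lambda/r$ times counting or Lebesgue measure, so that $m(\mathbb T)=\Lambda$. Let $V(u)=m(B(u/r))$, $v=EV$ and $v_0(u)=u^d/d!$, all zero for $u<0$. Thus $\int e^{-u}v(u)\,du=1$.

**Lemma 2.1.** *We have $\lambda/r\asymp\ell^{-d}$, $EV(u)^2\le C(1+u)^{2d}$, and $v(u)\ge c$ for $u\ge1$. If $\lambda\to0$, then*

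$$r/r_0=1+O(\ell^{-1/3}),\qquad E(V(u)-v_0(u))^2\le C\ell^{-2/3}(1+u)^{2d}.$$

*Proof.* For the balloon process $V=v_0$. On the lattice, (2.1) gives $E|B(u)|^4\le C(1+u)^{4d}$. Together with (2.3), it also gives

$$E(|B(u)|-|K|u^d)^2\le C(1+u)^{2d-2/3}.$$

In particular $E|B(u)|\asymp(1+u)^d$, and the first three claims follow. If $\lambda\to0$, then $V(u)$ is within $C\ell^{-1/3}(1+u)^d$ of $(r_0/r)^{d+1}v_0(u)$ in $L^2$. Taking means and integrating against $e^{-u}$ proves the rest. ∎

In the branching process, individual $i\ge0$ is born at time $\hat t_i$, with $\hat t_0=0$. At age $u$ it gives birth at rate $V_i(u)$, where the $V_i$ are independent copies of $V$. Let $\hat A(t)=\sum_i\int_0^tV_i(s-\hat t_i)\,ds$. Let $\nu$ be the probability density $e^{-u}v(u)$, and let $\nu_1\asymp1$ be its mean. We need a rate of convergence that is uniform in $\lambda$.

**Lemma 2.2.** *There are $\eta>0$, independent of $N$, and random variables $W,\Xi$ with $EW=1$ and $E(W^2+\Xi^2)\le C$, such that*

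$$|e^{-t}\hat A(t)-W/\nu_1|\le\Xi e^{-\eta t}\qquad(t\ge0).$$

*Proof.* Since $\nu\ge c$ on $[1,2]$, its renewal measure gives mass at most $C$ to each unit interval. So the expected number of births by time $t$ is at most $Ce^t$.

Let $\mathcal M$ be the number of births after time 0, minus its compensator $\hat A$. Then $\hat A'=f+v*\hat A'$, where

$$f(t)=v(t)+\sum_i(V_i-v)(t-\hat t_i)+\int_0^tv(t-s)\,d\mathcal M_s .$$

The terms of the sum are martingale differences. Hence $Ef=v$ and $Ef(t)^2\le Ce^t$.

Put $\phi(t)=e^{-t}f(t)$ and $z(t)=e^{-t}\hat A(t)$, and denote Laplace transforms by tildes. For $\operatorname{Re}\omega>0$,

$$\widetilde{z'}(\omega)=\Phi(\omega)\tilde\phi(\omega),\qquad \Phi(\omega)=\frac{\omega}{(1+\omega)(1-\tilde\nu(\omega))}.$$

The first two derivatives of $\tilde\nu$ are uniformly bounded on $\operatorname{Re}\omega\ge-1/2$. So $1-\tilde\nu(\omega)=\nu_1\omega+O(|\omega|^2)$, and $\Phi$ is bounded on a fixed disk $|\omega|\le c_0$. If $|\omega|\ge c_0/2$ and $\operatorname{Re}\omega\ge0$, then

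$$\operatorname{Re}(1-\tilde\nu(\omega))\ge c\int_1^2(1-\operatorname{Re}e^{-\omega u})\,du\ge c.$$

Therefore $\Phi$ is analytic and uniformly bounded on $\operatorname{Re}\omega>-\eta$, for some fixed $\eta\in(0,1/2)$. The Paley–Wiener theorem gives

$$E\int_0^\infty e^{2\eta t}z'(t)^2\,dt\le C\,E\int_0^\infty e^{2\eta t}\phi(t)^2\,dt\le C.$$

Also $z(\infty)=\Phi(0)\tilde\phi(0)=\tilde\phi(0)/\nu_1$. Take $W=\tilde\phi(0)$ and apply the Cauchy–Schwarz inequality. ∎

Write $q=1-H$.

**Lemma 2.3.** *We have*

$$q(t)=E\exp(-V*H(t)),\qquad e^t-Ce^{2t}\le H(t)\le e^t,\qquad q(t)\le Ce^{-ct}.\tag{2.4}$$

*Moreover $\log W$ is tight, $t_H$ is bounded, $H'\le H$, and $H'$ is uniformly bounded below on compact sets.*

*Proof.* Let $u_j$ be the birth times of the ancestor's children, and $W_j$ the limits of their families. Fatou's lemma gives $W\ge\sum_je^{-u_j}W_j$. The means agree, so equality holds. The Poisson Laplace functional now gives the first formula. The bounds on $H$ follow from $EW=1$ and $EW^2\le C$. In particular $H(0)\ge c$.

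On the lattice, let $\sigma$ be the first $u$ with $|B(u/r)|\ge\ell^d$. By (2.2), $Ee^{\sigma/2}\le e^d$. For the balloon process take $\sigma=1$. In both cases $V*H(t)\ge c(t-\sigma)_+$, which gives the bound on $q$.

Tightness follows from $P(W\le e^{-t})\le e\,q(t)$. The claims about $H'$ follow from $H'(t)=E[We^t\exp(-We^t)]$. ∎

**Lemma 2.4.** *If $\lambda\to0$, then $|H(t)-h(t)|\le C\ell^{-c}e^{-c|t|}$.*

*Proof.* Put $X=(V-v_0)*h(t)$. By Lemma 2.1, $EX^2\le C\ell^{-2/3}e^{2t}$. Since $\int e^{-u}(v-v_0)=0$ and $|h(s)-e^s|\le Ce^{2s}$, we also have $|EX|\le C\ell^{-1/3}e^{2t}$. Taylor's formula and (2.4) give

$$|H-h|(t)\le v*|H-h|(t)+|EX|+\tfrac12EX^2 .$$

By (2.4), $\sup_te^{-2t}|H-h|(t)$ is finite. Since $\int e^{-2u}v\to2^{-d-1}<1$, this supremum is at most $C\ell^{-1/3}$. Interpolate with the bound $|H-h|\le Ce^{-c|t|}$. ∎

## 3. Replacing the calls by a Poisson process

From now on, except in Lemma 4.1, **times and edge weights are multiplied by $r$**. The quantities defined in the Introduction keep their meanings. An informed set now calls at a rate equal to its $m$-measure. Put $\|z\|=r\mu(z)$ and $\bar\kappa=\kappa_N/r$. By (1.1) and Lemma 2.1, $c\le\bar\kappa\le CL^{d/(d+1)}$.

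Let $\Gamma_0=0$, let $\Gamma_1<\Gamma_2<\cdots$ be a rate one Poisson process, and let $x_0,x_1,\dots$ be independent uniform points of $\mathbb T$. The gossip process is constructed by taking $t_0=0$ and solving successively

$$A_i(t_i)=\Gamma_i,\qquad A_i(t)=\int_{\mathbb T}\max_{j<i}\,(t-t_j-D(x_j,x))_+\,m(dx).$$

The point $x$ is informed at time $T(x)=\min_i(t_i+D(x_i,x))$.

Let $R=\lceil L^3\ell\rceil$ and $Q_x=x+[-R,R]^d$. Then $m(Q_x)\le CL^{3d}$ and $R=o(N)$. Let $D_x(z)$ be the passage time from $x$ to $z$ within $Q_x$, and let $B_x(u)=\{z:D_x(z)\le u\}$. By (2.1), with probability at least $1-e^{-L^2}$,

$$\text{no path of weight at most }3L^2\text{ joins any $x$ to the boundary of }Q_x.\tag{3.1}$$

Put $g(t)=\Lambda\int_{-\infty}^tH$ and $s_i=g^{-1}(\Gamma_i)$ for $i\ge1$. Call $i\ge0$ *early* if $\Gamma_i\le\Lambda^{1/4}$, and *late* otherwise. The late points $(x_i,s_i)$ form a Poisson process of intensity $H_*(s)\,m(dx)\,ds$, where

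$$H_*=H1_{(s_*,\infty)},\qquad s_*=g^{-1}(\Lambda^{1/4})=-3L/4+o(1).$$

Define

$$S(x)=L^2\wedge\min_{i\text{ late}}(s_i+D_x(x_i)),\qquad U_t=\{x:S(x)>t\},\qquad \mathcal E=\bigcup_{i\text{ early}}Q_{x_i}.$$

The field $S$ is stationary, has dependence range $2R$, and is independent of $\mathcal E$. For $t<L^2$,

$$P(z_1,\dots,z_k\in U_t\mid\text{weights})=\exp\Bigl(-\int H_*(s)\,m\Bigl(\bigcup_jB_{z_j}(t-s)\Bigr)ds\Bigr).\tag{3.2}$$

Take $k\le2$. Replacing $H_*$ by $H$ changes the exponent by at most $L^C\Lambda^{-3/4}$. By (2.1) and $H(s)\le e^s$, then replacing the balls by their infinite-space versions changes it by $O(e^{-L^2})$ in mean. Thus

$$q_*(t):=P(x\in U_t)=q(t)\bigl(1+O(L^C\Lambda^{-3/4})\bigr)+O(e^{-L^2}).\tag{3.3}$$

For $|x-x'|_\infty\le10R$, the same relation holds between $P(x,x'\in U_t)$ and $q_{x,x'}(t)$. The latter is defined by the first formula in (2.4), with the ball grown from $\{x,x'\}$.

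We shall repeatedly use the following *shift property*. Suppose $t+\delta<L^2$, and add independent Poisson calls of intensity

$$(H_*(s+\delta)-H_*(s))\,m(dx)\,ds.\tag{3.4}$$

This turns $U_t$ into a set with the law of $U_{t+\delta}$. The function of $s$ in (3.4) has integral $\delta$. Consequently $\max S$ has no atoms below $L^2$, and

$$q_*(t+\delta)\ge\exp(-CL^{3d}\delta)\,q_*(t).\tag{3.5}$$

**Lemma 3.1.** *There are $\varepsilon_N=\Lambda^{-c}$ and a coupling with the branching process such that, with $\zeta=L+\log(\nu_1/W)$, whp*

$$U_{t+\varepsilon_N}\setminus\mathcal E\ \subset\ \{x:T(x)>\zeta+t\}\ \subset\ U_{t-\varepsilon_N}\qquad\text{for all }t\le L^2/2,$$

*and $|r\tau_N-\zeta-t_H|\le\varepsilon_N$.*

*Proof.* Work on the event (3.1). Fix $0<c_1<\min(\eta/4,1/12)$, and put $\delta=\Lambda^{-c_1}$ and $e(s)=\delta(s+2L)$. We claim that whp

$$|t_i-\zeta-s_i|\le e(s_i)\qquad\text{for all late $i$ with }s_i\le L^2.\tag{3.6}$$

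Whp the boxes $Q_{x_i}$ with $\Gamma_i\le\Lambda^{1/3}$ are disjoint. On that event, build these $V_i$ from the weights in $Q_{x_i}$, completed by fresh weights outside. Use fresh copies of $V$ in all other cases, and set $\hat A(\hat t_i)=\Gamma_i$. Whp $\hat A$ reaches $\Lambda^{1/3}$ before time $L$, and then $t_i=\hat t_i$ for these indices. Uniformly over the late ones among them, Lemmas 2.2 and 2.3 give

$$t_i=\log\Gamma_i+\log(\nu_1/W)+O_P(\Lambda^{-\eta/4}),\qquad s_i=\log\Gamma_i-L+O(\Lambda^{-2/3}).$$

This proves (3.6) when $\Gamma_i\le\Lambda^{1/3}$.

Next let $F(t)=\int(t-S(x))_+\,m(dx)=\int_{s_*}^tm\{S\le s\}\,ds$. By (3.3), $m\{S\le s\}$ has mean $\Lambda H(s)+O(L^C\Lambda^{1/4})$. Finite range dependence bounds its variance by $L^C\Lambda H(s)$, which is at most $L^Cg(s)$ because $H'\le H$. Therefore

$$E\sup_{t\le L^2,\ g(t)\ge\Lambda^{1/3}}\Bigl|\frac{F(t)}{g(t)}-1\Bigr|\le\Lambda^{-1/12}+L^C\int_{s_*}^{L^2}\frac{\Lambda^{1/4}+g(s)^{1/2}}{g(s)\vee\Lambda^{1/3}}\,ds=o(\delta).$$

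Also, whp $3L^2m(\mathcal E)\le L^C\Lambda^{1/4}=o(\delta\Lambda^{1/3})$.

We now argue by induction. Suppose that $\Gamma_i>\Lambda^{1/3}$, $s_i\le L^2$, and (3.6) holds for all late $j<i$. Put $t^\pm=\zeta+s_i\pm e(s_i)$. For such $j$ and any $u\ge0$,

$$t^+-t_j-u\ge(1+\delta)(s_i-s_j-u),\qquad t^--t_j-u\le(1-\delta)(s_i-s_j-u).$$

Take $u=D(x_j,x)$, pass to positive parts, maximize over $j$, and integrate. Up to time $3L^2$, the early balls are contained in $\mathcal E$. Since $g(s_i)=\Gamma_i$, we obtain

$$A_i(t^-)\le(1-\delta)F(s_i)+3L^2m(\mathcal E)<\Gamma_i<(1+\delta)F(s_i)\le A_i(t^+).$$

Thus $t^-<t_i<t^+$, which proves (3.6).

Whp some $s_i$ lies in $[L^2-1,L^2]$, so calls with $s_i>L^2$ occur after time $\zeta+L^2/2$. The two inclusions now follow from (3.6), with error $2\delta L^2$.

Finally, for each deterministic $t<L^2$ we have $m\{S\le t\}/\Lambda=H(t)+O_P(L^C\Lambda^{-1/2})$. Apply this at $t_H\pm\delta$, and use $H'\ge c$ near $t_H$, to locate $r\tau_N$. ∎

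## 4. Limiting behavior of the uninformed set

In Theorem 2 we take $b_N$ to be an $e^{-1}$-quantile of $T_N-\tau_N$. It then suffices to argue along subsequences, and to find some valid centering along each. So we may assume that one of the following holds.

- **Case I.** The balloon process, or the lattice with $\ell\ge L^{25}$. Here $\theta_N\to\theta=0$.
- **Case II.** The lattice, with $\ell<L^{25}$ and $\theta_N\to\theta\in[0,\infty)$.
- **Case III.** The lattice, with $\theta_N\to\infty$. Equivalently, $\lambda L^d\to\infty$.

Constants may now depend on $\theta$. In Cases I and II we have $\lambda\to0$ and $r\sim r_0$.

In Case I we can discard the lattice. By (2.3) and (3.1), with probability $1-O(\Lambda^{-10})$,

$$\bigl|D_x(z)\wedge2L^2-\|z-x\|\wedge2L^2\bigr|\le CrR^{2/3}\le\ell^{-1/4}\qquad\text{for all }x,z.$$

Identify sites with unit cubes, and move each call to a uniform point of its cube. The field built from these calls and the metric $\|\cdot\|$ is then within $2\ell^{-1/4}$ of $S$. In Case I, $S$ will denote this continuum field unless we say otherwise. It is 1-Lipschitz. Lemma 3.1 holds for it with $2\ell^{-1/4}$ added to $\varepsilon_N$. In all cases $\varepsilon_N\bar\kappa\to0$.

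For Case II we must understand how a ball can be unusually small. The next lemma shows that, at the relevant level of probability, only an initial delay can cause this.

**Lemma 4.1.** *Work on $\mathbb Z^d$ in the original time units. Let $\sigma_x$ be the time at which the ball about $x$ reaches $\lceil\sqrt a\,\rceil$ sites. Fix $\varepsilon>0$ and $p\ge1$. For large $a$, with probability at least $1-e^{-pa}$, there is an exceptional set of at most $\varepsilon a^d$ sites such that*

$$D(x,z)\le\sigma_x+\mu(z-x)+\varepsilon a$$

*for all $x,z\in[-pa,pa]^d$ with $z$ not exceptional.*

*Proof.* Let $\mathcal B=[-2pa,2pa]^d$, and fix $\varepsilon'$ much smaller than $\varepsilon$. For $0<\gamma<\varepsilon'$, let $\sigma_x'$ be the time at which the ball about $x$ reaches $\lceil(\gamma a)^d\rceil$ sites. By (2.2), for each fixed $p'$ and large $a$,

$$E\exp(p'(\sigma_x'-\sigma_x))\le\exp(2p'd\gamma a).$$

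Taking $p'$ large, we get $\sigma_x'\le\sigma_x+3d\gamma a$ for all $x\in\mathcal B$, except with probability $e^{-2pa}$.

By (2.1), we can fix $\gamma$ so small that, except with probability $e^{-2pa}$, no self-avoiding path of $\lceil\varepsilon'a\rceil$ steps from $\mathcal B$ has weight at most $3d\gamma a$. Then, for every $x\in[-pa,pa]^d$, the ball at time $\sigma_x'$ lies within distance $2\varepsilon'a$ of $x$.

We next show that, except with probability $e^{-ca^d}$,

$$\sum_{x,z\in\mathcal B}(D(x,z)-\mu(z-x))_+\le\varepsilon'^2\gamma^da^{2d+1}.\tag{4.1}$$

Let $X_x$ be the maximum of $(D(x,x+z)-\mu(z))_+$ over $|z|_\infty\le2j$, with paths restricted to $x+[-j',j']^d$. Given $\gamma'>0$, (2.3) lets us choose $j\ge1/\gamma'$, and then $j'$, so that $EX_x\le\gamma'j$. The $X_x$ have finite dependence range and an exponential moment. Cramér's bound, applied on finitely many sublattices, gives $\sum_{x\in3\mathcal B}X_x\le C\gamma'ja^d$ except with probability $e^{-ca^d}$.

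For nonzero $z\in2\mathcal B$, let $k=\lceil|z|_\infty/j\rceil$, and let $z_i$ be a site nearest to $iz/k$. Then

$$D(x,x+z)\le\mu(z)+Ck+\sum_{i<k}X_{x+z_i}.$$

Summing over $x$ and $z$ bounds the left side of (4.1) by $C\gamma'a^{2d+1}$, with $C$ depending only on $d$ and $p$. This proves (4.1).

Call $z$ exceptional if its sum over $x$ in (4.1) is at least $\varepsilon'a(\gamma a)^d$. There are at most $\varepsilon'a^d$ such sites. For any other $z$, each of the balls at time $\sigma_x'$ contains a site $x'$ with $D(x',z)\le\mu(z-x')+\varepsilon'a$. The triangle inequality finishes the proof, since $d\ge2$ makes $e^{-ca^d}$ negligible. ∎

In Case II take $a=w/r\sim(d+1)L/\theta_N$ and $y_x=\sigma_x/a$. Thus $y_xw$ is the delay in the present time units. It depends only on edges within distance $\sqrt a+1$ of $x$. All the rates in (2.2) are at least one, so for fixed $y>0$,

$$P(y_x\ge y)\le\exp(-(y-o(1))a).\tag{4.2}$$

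In Case I put $y_x=0$. Define

$$J(y,s)=\frac{(d+1)y}{\theta}+(s-y)_+^{d+1},\qquad I(s)=\min_{y\ge0}J(y,s),$$

with $0/0=0$ and $y/0=\infty$ for $y>0$. The function $I$ is continuous and strictly increasing on $[0,\infty)$. The unique minimizer is $y=(s-\theta^{-1/d})_+$.

Let $\beta$ solve $I(\beta)=1$, and let $y_*$ be the minimizer at $\beta$. Then $\beta=1$ for $\theta\le1$, and $\beta=(\theta+d\theta^{-1/d})/(d+1)$ for $\theta>1$. Comparison with (1.1) gives

$$rb_N^0\sim\beta w,\qquad \bar\kappa\sim((\beta-y_*)w)^d/d!.\tag{4.3}$$

Since $a\ge cL$, Lemma 4.1 and (3.1) have the following consequence, which is trivial in Case I. For any fixed $\varepsilon$ and $p$, with probability $1-O(\Lambda^{-p})$, every $\|\cdot\|$-ball of radius $3\beta w$ has an exceptional subset of $m$-measure at most $\varepsilon w^d$ such that

$$D_x(z)\le(y_x+\varepsilon)w+\|z-x\|\qquad\text{for $x,z$ in the ball, $z$ not exceptional.}\tag{4.4}$$

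**Lemma 4.2.** *In Cases I and II, let $Q$ be a translate of $[-5R,5R]^d$.*

(a) *If $t/w\to s\in(0,2\beta]$, then $q_*(t)$ and $P(U_t\cap Q\ne\emptyset)$ are both $\Lambda^{-I(s)+o(1)}$.*

(b) *Let $t/w\to\beta$ and $0<\varepsilon<1$. There is $c>0$ such that, with probability $1-O(\Lambda^{-1-c})$, the set $U_t\cap Q$ has $\|\cdot\|$-diameter at most $\varepsilon w$, and all its points satisfy $|y_x-y_*|\le\varepsilon$.*

*Proof.* In Case II, $Q$ has at most $L^C$ sites. In Case I it has a 1-net of size at most $L^C$, and $S$ is 1-Lipschitz. So it suffices to consider fixed points and pairs.

The cone

$$\mathcal K_x=\{(z,u):u\ge0,\ \|z-x\|\le t-y_xw-u\}$$

has $m\otimes du$-measure $|\mathcal K_x|=L((s-y_x)_+^{d+1}+o(1))$. Apply (4.4) with an arbitrarily small $\varepsilon'$, and note that $H_*\to1$ uniformly on $[\varepsilon'w,\infty)$. On that event, (3.2) gives

$$P(x,x'\in U_t\mid\text{weights})\le\exp(-|\mathcal K_x\cup\mathcal K_{x'}|+C\varepsilon'L).$$

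Take $x'=x$, divide $[0,2\beta]$ into short intervals, and use (4.2). For every closed $Y\subset[0,\infty)$ we get

$$\limsup L^{-1}\log P(x\in U_t,\ y_x\in Y)\le-\min_{y\in Y}J(y,s).$$

This proves the upper bound in (a) and the assertion about $y_x$ in (b).

Now let $\|x-x'\|\ge\varepsilon w$, so that $y_x$ and $y_{x'}$ are independent. On $\{y_{x'}\ge\varepsilon/6\}$, (4.2) improves the one-point bound by a factor $\Lambda^{-c}$. On the complement, the part of $\mathcal K_{x'}$ with $u\ge t-\varepsilon w/3$ is disjoint from $\mathcal K_x$. It has measure at least $L((\varepsilon/6)^{d+1}-o(1))$, so we again gain a factor $\Lambda^{-c}$. This proves (b).

In Case I the lower bound in (a) is immediate from (3.2). In Case II, the ball remains a single site until time $yw$ with probability $e^{-ya}$, and then starts afresh. With Jensen's inequality, this gives

$$q(t)\ge e^{-(1+\lambda)ya}q(t-yw)\ge\exp\bigl(-(1+\lambda)ya-v*H(t-yw)\bigr).$$

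Choose the minimizing $y$, and use Lemma 2.1, $H(u)\le1\wedge e^u$ and (3.3). ∎

In Case III we can work with single sites. Here $\bar\kappa=(1+\lambda)/r$, $R\le L^C$ and $\log N^d\sim L$.

**Lemma 4.3.** *In Case III, uniformly in $t$ and $x\ne x'$,*

$$q_{x,x'}(t)\le\exp(-\tfrac54\bar\kappa t+o(L)).$$

*Also $q(t)\ge e^{-1-\bar\kappa t}$ for $t\ge0$. For each $\varepsilon>0$, we have $-q'(t)/q(t)\sim\bar\kappa$ uniformly in $t\ge\varepsilon L/\bar\kappa$.*

*Proof.* Choose a constant $u_0$ with $H(u_0)\ge3/4$. Let $\sigma$ be the time at which the ball grown from $\{x,x'\}$ reaches $j_0=\lceil2+2/\lambda\rceil$ sites.

At ages $u\le t-u_0$, the integrand in the exponent of $q_{x,x'}(t)$ is at least $\frac54\lambda/r$. If also $u\ge\sigma$, it is at least $\frac54\bar\kappa$. Hence

$$q_{x,x'}(t)\le e^{-\frac54\bar\kappa(t-u_0)}Ee^{5\sigma/(4r)}.$$

For $j\ge2$ the rates in (2.2) are at least $\sqrt2>5/4$. So the last expectation is at most $\exp(Cj_0^{1/d})=e^{o(L)}$. Since $\bar\kappa=o(L)$, the first claim follows.

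Conditioning on the first jump in (2.4) gives, for neighbors $x,x'$,

$$q(t)=\frac1r\int_{-\infty}^t\exp\Bigl(-\frac1r\int_s^t(1+\lambda H)\Bigr)q_{x,x'}(s)\,ds,$$

and therefore

$$-\frac{q'}q=\bar\kappa-\frac{\lambda q}{r}-\frac{q_{x,x'}}{rq}.$$

As $q(0)\ge e^{-1}$, the lower bound on $q$ follows. For $t\ge\varepsilon L/\bar\kappa$, both $q$ and $q_{x,x'}/q$ then tend to zero uniformly. ∎

*Proof of Theorem 1.* Here we use the field of Section 3 in all three cases. By Lemma 4.2(a), (4.3) and Lemma 4.3,

$$q_*(t)\ge\Lambda^{-1+c}\qquad\text{for }t\le(1-\gamma/2)rb_N^0.$$

In Case I this uses the comparison with the continuum field. By (3.3), $q_*\sim q$ uniformly on this range.

The variable $m(U_t)$ has mean $\Lambda q_*(t)$ and variance at most $L^C\Lambda q_*(t)$. Moreover $Em(U_t\cap\mathcal E)\le L^C\Lambda^{1/4}q_*(t)$. Apply the Chebyshev and Markov inequalities on a grid of mesh $L^{-3d-1}$ starting at $-L$. The grid has at most $L^C$ points. So, in probability and uniformly on the grid, both $m(U_t)$ and $m(U_t\setminus\mathcal E)$ are asymptotic to $\Lambda q_*(t)$.

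Monotonicity and (3.5) extend this to all $t$ in the range. They also absorb the time errors of Lemma 3.1. Since $rb_N^0\to\infty$ and $t_H$ is bounded, the theorem follows. ∎

## 5. Asymptotics for the cover time

We use the Poisson approximation of Arratia, Goldstein and Gordon (1989). Suppose each indicator $I_j$ is independent of the family of indicators outside a neighborhood $\mathcal N_j\ni j$. Then the total variation distance between $\sum I_j$ and a Poisson variable of the same mean is at most

$$2\sum_j\sum_{k\in\mathcal N_j}EI_j\,EI_k+2\sum_j\sum_{k\in\mathcal N_j\setminus\{j\}}E(I_jI_k).\tag{5.1}$$

**Lemma 5.1.** *There are constants $\bar b\sim rb_N^0$ such that $\bar\kappa(\max S-\bar b)$ converges in law to a standard Gumbel variable.*

*Proof.* In Case III, define $\bar b$ by $N^dq(\bar b)=1$. Lemma 4.3 and (3.3) give $\bar b\sim L/\bar\kappa$ and $N^dq_*(\bar b+\xi/\bar\kappa)\to e^{-\xi}$. For the indicators that sites belong to $U_{\bar b+\xi/\bar\kappa}$, the bound (5.1) is at most $\Lambda^{-1/4+o(1)}$. This settles Case III.

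In Cases I and II, Lemma 4.2(a) shows that $\max S/w\to\beta$ in probability. For the lower bound, use $\Lambda/L^C$ points with disjoint boxes.

*Counting holes.* Let $t\sim\beta w$, and fix a small $\varepsilon$. By Lemma 4.2(b) and a union bound, whp $U_t$ splits into pieces of $\|\cdot\|$-diameter at most $\varepsilon w$, at mutual sup-norm distances exceeding $5R$. We call these pieces *holes*.

Call $x$ a *peak* if it is the lexicographically first maximizer of $S$ on $\{z:\|z-x\|\le w\}$. Distinct peaks are more than $w$ apart, and each hole contains exactly one peak. Let $Z_t$ be the number of peaks in $U_t$.

Divide $\mathbb T$ into cells of $\|\cdot\|$-diameter at most $w$, with sides of order $w/r$. Apply (5.1) to the indicators that a cell contains a peak in $U_t$, with neighborhoods of radius $4R$. By Lemma 4.2 the bound is at most $\Lambda^{-1+o(1)}+L^C\Lambda^{-c}$. Hence

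$$d_{TV}\bigl(Z_t,\operatorname{Poisson}(EZ_t)\bigr)\to0.\tag{5.2}$$

Fix $\gamma>1$, and choose $t$ with $P(\max S\le t)=e^{-\gamma}$. Then $t\sim\beta w$ and $EZ_t\to\gamma$.

*Excluding fast growth near holes.* In Case II, consider paths that start at a site $z$ within $\|\cdot\|$-distance $w$ of a given cell, and stay within $2R$ of that cell. Call the cell *fast* if such a path, ending at some $z'$, has weight less than $(1-\varepsilon)\|z-z'\|-\varepsilon w$. Summing (2.3) over $z,z'$ shows that this has probability $o(1)$.

Being fast is decreasing in the weights and does not depend on the calls. Given the calls, meeting $U_t$ is increasing in the weights. Harris' inequality, that increasing and decreasing events under a product measure are negatively correlated, gives

$$P(\text{the cell is fast and meets }U_t)\le o(1)\,P(\text{the cell meets }U_t).$$

A cell that meets $U_t$ is within $w$ of a peak in $U_t$, unless the conclusion of Lemma 4.2(b) fails in the box around it. So the expected number of such cells is at most $CEZ_t+o(1)$. Whp, therefore, none of them is fast.

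*Shifting time.* Fix $\xi>0$, put $\delta=\xi/\bar\kappa$, and add the calls (3.4). Let $\pi(ds)=\delta^{-1}(H_*(s+\delta)-H_*(s))\,ds$. By (2.4), these probability measures have uniformly exponential tails.

Condition on the original calls and weights. Say that a hole *survives* if the added calls do not cover all of it by time $t$. Different holes survive independently.

Consider a hole $\mathcal H$ with peak $x$. It survives if $x$ is not covered, and it does not survive if a single added call covers all of it. So minus the logarithm of its survival probability lies between

$$\delta\int m\Bigl(\bigcap_{x'\in\mathcal H}B_{x'}(t-s)\Bigr)\pi(ds)\qquad\text{and}\qquad\delta\int m(B_x(t-s))\,\pi(ds).\tag{5.3}$$

Let $|s|\le\varepsilon w$. By Lemma 4.2(b) and (4.4), the intersection contains the ball about $x$ of radius $(\beta-y_*-5\varepsilon)w$, apart from one exceptional set. By (4.3), its measure is at least $(1-C\varepsilon)\bar\kappa$.

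For the upper bound in Case II, split a path from $x$ at its first site outside $B_x(y_xw)$. That site is within $o(w)$ of $x$, and the first part of the path has weight at least $y_xw$. The cell of $x$ is not fast, so for every $s$,

$$m(B_x(t-s))\le\bar\kappa\,(1+C\varepsilon+C|s|/w)^d.$$

In Case I this is immediate.

Thus whp, for every hole, both expressions in (5.3) equal $\xi(1+O(\varepsilon))+o(1)$. Since $\varepsilon$ is arbitrary, (5.2) and the shift property give

$$P(\max S\le t+\xi/\bar\kappa)=E(1-e^{-\xi})^{Z_t}+o(1)\to\exp(-\gamma e^{-\xi}).$$

Define $\bar b$ by $P(\max S\le\bar b)=e^{-1}$. The last display forces $\bar\kappa(\bar b-t)\to\log\gamma$. It therefore gives the Gumbel limit at every argument greater than $-\log\gamma$. Since $\gamma$ is arbitrary, the lemma follows from (4.3). ∎

*Proof of Theorem 2.* Let $\mathcal E^+$ be the union of the boxes of radius $2R$ about the early points. For $t\sim\bar b$, each such box meets $U_t$ with probability $\Lambda^{-1+o(1)}$. Their expected number is $1+\Lambda^{1/4}$, and they are independent of $S$. So whp the maximum of $S$ is attained outside $\mathcal E^+$. Lemma 3.1 now gives, whp,

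$$|r(T_N-\tau_N)+t_H-\max S|\le2\varepsilon_N.\tag{5.4}$$

Lemma 5.1 yields the Gumbel law with centering $(\bar b-t_H)/r\sim b_N^0$. Tightness of $r\tau_N-L$ follows from Lemmas 2.3 and 3.1.

For independence, let $t'$ be the time at which $\hat A$ reaches $\Lambda^{1/4}$. Lemma 2.2 gives $\zeta=3L/4+t'+o_P(1)$. The variable $t'$ depends only on the early calls, the weights in $\mathcal E$, and the auxiliary randomness used to build the $V_i$.

Resample the weights in $\mathcal E$. This produces a copy $S'$ of $S$ that is independent of $t'$ and of $\mathcal E$, and that agrees with $S$ outside $\mathcal E^+$. By the first paragraph, applied to both fields, $\max S'=\max S$ whp. ∎

## 6. The centering and the end of the deterministic curve

*Proof of Theorem 3.* We are in Case I, with $\bar\kappa\sim k_N$ and $\bar b\sim w$. By Lemmas 2.1, 2.3 and 2.4, the quantities $r/r_0-1$, $t_H-t_h$ and $\varepsilon_N$ are $o(L^{-p})$ for every $p$. Also $W\Rightarrow M$ and $\nu_1\to d+1$. Once (a) is proved, part (b) therefore follows from Lemma 3.1 and Theorem 2.

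The same lemmas, with (3.2) and (1.2), show that for the continuum field

$$q_*(t)\sim1-h(t)\qquad\text{uniformly in }t<L^2.\tag{6.1}$$

Rescale space so that $m$ is Lebesgue measure. The unit ball of $\|\cdot\|$ then converges to the multiple $K'$ of $K$ with volume $1/d!$. We have $|(z+uK')\setminus uK'|\ge cu^{d-1}(\|z\|\wedge u)$. So for $w/2\le t\le2w$, (3.2) gives

$$P(z\in U_t\mid0\in U_t)\le\exp\bigl(-cw^d(\|z\|\wedge w)\bigr).\tag{6.2}$$

Polar coordinates and the almost everywhere differentiability of a norm show that, as $\varepsilon\to0$,

$$\varepsilon^{-1}\Bigl|\bigcup_j(\varepsilon z_j+K')\setminus K'\Bigr|\to\int_{\partial K'}\max_j(\mathbf n\cdot z_j)_+.$$

For $t\sim w$ we have $\int H_*(s)(t-s)_+^{d-1}ds\sim(d-1)!\,k_N$. Hence (3.2) gives

$$P(z_1,\dots,z_k\in k_NU_t\mid0\in U_t)\to\exp\Bigl(-(d-1)!\int_{\partial K'}\max_j(\mathbf n\cdot z_j)_+\Bigr).\tag{6.3}$$

The limit is $P(z_1,\dots,z_k\in\mathcal P)$, where $\mathcal P$ is the cell containing 0 in a Poisson process of hyperplanes $\{\mathbf n\cdot z=u\}$, $u>0$. The intensity is $(d-1)!\,du$ times surface measure on $\partial K'$. This process is stationary because $K'$ is symmetric.

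We use a standard fact about such processes [Schneider and Weil (2008), Sections 10.3 and 10.4]. Suppose the mean number of hyperplanes meeting $[0,z]$ is twice the support function at $z$ of a convex body. Then $E|\mathcal P|^{-1}$, which is the intensity of cells, equals the volume of that body. Here the body is $\frac12(d-1)!\,\Pi K'$, so

$$E|\mathcal P|^{-1}=c_K.$$

Take $t=\bar b$, and let $\mathcal V_x=k_N^d\,|\{z\in U_t:\|z-x\|\le w\}|$. Given $0\in U_t$, we have $\mathcal V_0\Rightarrow|\mathcal P|$. Indeed, (6.3) gives convergence of all moments of the volume of $k_NU_t$ in any fixed ball. By (6.2), the mean contribution from outside a large ball is uniformly small.

For $\gamma>0$, put

$$Y=\int_{U_t}\frac{k_N^d}{\mathcal V_x\vee\gamma}\,dx,\qquad\text{so that}\qquad EY\sim\Lambda k_N^d\,q_*(\bar b)\,E\frac1{|\mathcal P|\vee\gamma}.$$

A hole $\mathcal H$ contributes $\min(1,k_N^d|\mathcal H|/\gamma)$ to $Y$. If its peak exceeds $t+\xi/k_N$, the Lipschitz property shows that it contains a ball of radius $\xi/k_N$. It then contributes 1, provided $\gamma<\xi^d/d!$.

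Boxes in which the conclusion of Lemma 4.2(b) fails contribute $O(L^C\Lambda^{-c})$ to the expectations of $Y$ and of the number of peaks. By (5.2) and Lemma 5.1, $EZ_{\bar b+\xi/k_N}\to e^{-\xi}$. Hence

$$e^{-\xi}\le\liminf EY\le\limsup EY\le1.$$

Letting $\gamma\to0$ and then $\xi\to0$, we obtain $c_K\Lambda k_N^d\,q_*(\bar b)\to1$.

By (1.2), the derivative of $-\log(1-h(t))$ is asymptotic to $t^d/d!$. With (6.1), this gives $t_N\sim w$ and $k_N(\bar b-t_N)\to0$. Part (a) now follows from (5.4).

For (c), suppose first that $\xi_N\to\infty$. The range $t\le w/2$ is covered by Theorem 1, together with (3.5) and (6.1). For $w/2\le t\le t_N$, finite range dependence and (6.2) give

$$\operatorname{Var}m(U_t)\le Ck_N^{-d}\,Em(U_t).$$

Therefore

$$\frac{\operatorname{Var}m(U_t)}{(Em(U_t))^2}\le C\,\frac{1-h(t_N)}{1-h(t)}\le Ce^{-ck_N(t_N-t)}.$$

Take a grid of mesh $\gamma/k_N$ in $[w/2,\ t_N-(\xi_N-1)/k_N]$. The sum of these bounds over the grid tends to zero. The grid has $O(L/\gamma)$ points, so $\mathcal E$ is negligible as in the proof of Theorem 1.

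Between adjacent grid points, $1-h$ changes by a factor of at most $e^{C\gamma}$. Chebyshev's inequality, monotonicity and Lemma 3.1 give the asserted convergence on letting $\gamma\to0$.

Conversely, suppose $\xi_N\le\xi$ along a subsequence. By (a), the torus is covered by time $\psi(t_N-\xi/k_N)$ with limiting probability $\exp(-e^{\xi})>0$. On this event the supremum in (c) is at least 1. ∎

*Proof of Corollary 1.* Let $Y$ have distribution function $h$, and put $u=t-a_1$. By (1.2) and the exponential tails of $Y$,

$$-6\log(1-h(t))=E(t-Y)_+^3=u^3+3a_2u-a_3+o(1)\qquad(t\to\infty).$$

Since $c_Kk_N^2=w^4/8$, the equation for $t_N$ becomes

$$u^3+3a_2u-a_3=w^3+24\log w-18\log2+o(1).$$

Its solution is

$$u=w-\frac{a_2}{w}+\frac{8\log w-6\log2+a_3/3+o(1)}{w^2}.$$

Finally, $r_0=(2|K|)^{1/3}N^{-\alpha/3}$ and $\Lambda\sim N^2\lambda/r_0$. Substitution in Theorem 3(a) completes the proof. ∎
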